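\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ORD}{\mathrm{ORD}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Tight Bounds on Nullstellensatz and Resolution-Like Proofs of the Ordering Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how hard the ordering principle on $n$ elements is for two static proof systems, up to constant factors in the exponent. For Nullstellensatz, the minimum size over any field and the minimum total coefficient size over the reals are both $n^{\Theta(\log n)}$. For resolution-like (Sherali--Adams) proofs, the minimum total coefficient size is $n^{\Theta(\log\log n)}$. These bounds hold with no restriction on degree and answer both questions of Potechin and Zhang about this principle.
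\end{abstract}

\section{Introduction}
A Nullstellensatz proof shows that polynomials $p_1,\ldots,p_m$ have no common zero by writing $1=\sum_i p_iq_i$. Its size is the number of monomials in the $q_i$, and its total coefficient size is the sum of the absolute values of their coefficients. Size lower bounds are usually derived from degree lower bounds through size-degree tradeoffs \cite{IPS,AH}. These tradeoffs say nothing once the degree is below the square root of the number of variables.

Potechin and Zhang \cite{PZ} proposed total coefficient size as a way into this regime and proved an exponential lower bound for the pigeonhole principle. Later, de Rezende, Potechin, and Risse \cite{dRPR} bounded the same measure for Sherali--Adams proofs about cliques in random graphs. G\"o\"os et al.\ \cite{GHJ} showed that low-degree Sherali--Adams proofs need exponentially large coefficients to simulate resolution.

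The standard example for the limits of size-degree tradeoffs is the ordering principle, which says that a finite linear order has a least element. It has resolution proofs of size $O(n^3)$ \cite{Sta}. Yet it, or a bounded-width variant, requires linear resolution width \cite{BG}, polynomial calculus degree \cite{GL}, and Sherali--Adams rank \cite{DMR}. Its sum of squares degree is roughly $\sqrt n$ \cite{Pot}.

Potechin and Zhang gave a Nullstellensatz proof of this principle with total coefficient size $2^n-n$, and a sum of squares proof with polynomial total coefficient size. They asked whether the first bound can be improved and whether there is a superpolynomial lower bound. They also asked whether polynomial total coefficient size is possible in an intermediate system, which they call resolution-like. As far as we know, neither a subexponential upper bound nor a superpolynomial lower bound on total coefficient size was known for either system.

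\subsection{Our results}
We answer both questions. Throughout, monomials may contain negated variables.

\begin{theorem}\label{thm:ns}
Over every field, the minimum size of a Nullstellensatz proof of the ordering principle on $n$ elements is $n^{\Theta(\log n)}$. Over the reals, the minimum total coefficient size is also $n^{\Theta(\log n)}$.
\end{theorem}

\begin{theorem}\label{thm:sa}
The minimum total coefficient size of a resolution-like proof of the ordering principle on $n$ elements is $n^{\Theta(\log\log n)}$.
\end{theorem}

Thus, for total coefficient size, one classical formula separates Nullstellensatz from resolution-like proofs and separates both from sum of squares. Resolution-like proofs simulate resolution in size \cite{DMR,ALN}. So Theorem~\ref{thm:sa} also gives a natural formula whose total coefficient size is superpolynomially larger than its size, which is another question from \cite{PZ}.

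Our main tool is a reduction to a system of three-term linear equations indexed by chains of sets. We solve this system with divided differences. For Theorem~\ref{thm:sa} the solution must be nonnegative, and we obtain it from the cost function of a pebble game.

Several ingredients have earlier sources. The logarithm in Theorem~\ref{thm:ns} comes from binary search, as in the degree bounds of Buss and Pitassi for induction \cite{BP} and the link between Nullstellensatz and reversible pebbling \cite{dRMNR}. Random restrictions to a small sub-instance were used for size lower bounds in \cite{ALN}. Lemma~\ref{lem:extend} is inspired by the decomposition of graphs with small vertex cover in \cite{dRPR}. Our pebble game is a variant of those used for reversible computation and checkpointing \cite{Ben,LTV,Gri}.

\section{Total coefficient size and the ordering principle}
We use the encoding of \cite{PZ}. Logarithms are base $2$ unless written $\ln$, and $n$ is assumed to be sufficiently large.

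\begin{definition}[ordering principle ($\ORD_n$)]
There is a Boolean variable $x_{a,b}$ for all $a<b$ in $[n]$, and $x_{b,a}$ stands for $1-x_{a,b}$. An assignment is a tournament, in which $a$ \emph{beats} $b$ if $x_{a,b}=1$. The axioms say that the following monomials vanish.
\begin{itemize}
\item Non-minimality: $\prod_{b\ne a}x_{a,b}$ for each $a\in[n]$.
\item Transitivity: $x_{a,b}x_{b,c}x_{c,a}$ for all distinct $a,b,c\in[n]$.
\end{itemize}
\end{definition}

As in \cite{PZ}, the Boolean axioms are free, so all of our identities are between functions on tournaments. A nonzero monomial is an oriented graph with an edge $a\to b$ for each factor $x_{a,b}$. Its \emph{tails} are the vertices with an outgoing edge. A \emph{weakening} is a monomial which contains an axiom. We call $a\in M$ the \emph{source} of $M$ if it beats all other elements of $M$.

\begin{definition}[proofs]
A Nullstellensatz proof is an identity $1=\sum_W c_WW$, where $W$ ranges over weakenings. A resolution-like proof is an identity $-1=\sum_W c_WW+\sum_r e_rr$, where $r$ ranges over monomials and $e_r\ge0$. The size of a proof is its number of nonzero coefficients. Its total coefficient size is the sum of their absolute values.
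\end{definition}

Linear programming duality gives the following.

\begin{proposition}[\cite{PZ}]\label{prop:dual}
For Nullstellensatz, the minimum total coefficient size equals the maximum of $D(1)$ over linear maps $D$ with $|D(W)|\le1$ for all weakenings $W$. For resolution-like proofs, the same holds with the additional constraints $D(r)\ge-1$ for all monomials $r$.
\end{proposition}

\section{Upper bound for Nullstellensatz}
The idea is to use binary search to find an $i$ such that $[i]$ has a source and $[i+1]$ does not.

\begin{lemma}\label{lem:nsupper}
$\ORD_n$ has a Nullstellensatz proof with integer coefficients whose size and total coefficient size are at most $n+n^2(2n+1)^{\lceil\log n\rceil}$.
\end{lemma}
\begin{proof}
Let $F_i=\sum_{a\in[i]}\prod_{b\in[i]\setminus\{a\}}x_{a,b}$, the indicator that $[i]$ has a source. Let $G_{i,j}=F_i(1-F_j)$. Since $F_1=1$, we have $1=F_n+G_{1,n}$, and $F_n$ is the sum of the non-minimality axioms.

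We claim that if $1\le j-i\le2^k$, then $G_{i,j}$ is a signed sum of at most $n^2(2n+1)^k$ weakenings. The case $k=0$ is essentially a step of the sum of squares proof in \cite{PZ}. Suppose $a$ is the source of $[i]$. Then $[i+1]$ has no source exactly when $i+1$ beats $a$ and some $b\in[i]\setminus\{a\}$ beats $i+1$. Splitting according to $a$ and the least such $b$ writes $G_{i,i+1}$ as a sum of at most $n^2$ weakenings of axioms $x_{a,b}x_{b,i+1}x_{i+1,a}$.

For the inductive step, let $l$ be a midpoint of $i$ and $j$. Then
\[
G_{i,j}=(1-F_j)\,G_{i,l}+F_i\,G_{l,j},
\]
and the two multipliers have at most $2n+1$ monomials in total.
\end{proof}

\section{Lower bound for Nullstellensatz}\label{sec:ns}
We first build a dual solution for a smaller instance $\ORD_N$ which handles monomials with few tails. We then use a random restriction to handle all monomials of $\ORD_n$.

For intuition, give each $a\in[N]$ a weight $\lambda_a>0$ and write $\lambda(M)=\sum_{a\in M}\lambda_a$. Order $[N]$ by independent exponential random variables with these rates. Let $M_1\subsetneq\cdots\subsetneq M_j$ and $a_i\in M_i\setminus M_{i-1}$. The probability that each $a_i$ is the source of $M_i$ is $\prod_i\lambda_{a_i}/\lambda(M_i)$. We replace $\prod_i1/\lambda(M_i)$ by a function which satisfies the same local identities but vanishes when $M_j=[N]$.

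\begin{definition}[chain solution]
Fix weights $\lambda_a$ in a field. A \emph{chain solution of depth $d$} assigns a field element $Z(M_1,\ldots,M_j)$ to each chain $\emptyset\ne M_1\subsetneq\cdots\subsetneq M_j\subseteq[N]$ with $0\le j\le d$. We require that the empty chain has value $1$ and that
\begin{align}
\lambda_b\,Z(\{b\},S')&=Z(S'),\label{eq:c1}\\
\lambda_b\,Z(S,M,M+b,S')&=Z(S,M,S')-Z(S,M+b,S')\label{eq:c2}
\end{align}
whenever the argument on the left is a chain of length at most $d$. Here $S,S'$ are possibly empty chains and $M+b=M\cup\{b\}$.
\end{definition}

\subsection{Dual solutions from chain solutions}
Let $Z$ be a chain solution of depth $d$. For $C\subseteq[N]$, let $\mathcal F_C$ be the space of functions which depend only on the edges incident to $C$.

\begin{definition}[$D_C$]
Let $|C|=j\le d$, and let $r$ be a monomial whose tails lie in $C$. An ordering $(a_1,\ldots,a_j)$ of $C$ is \emph{compatible} with $r$ if $r$ has no edge $a_i\to a_{i'}$ with $i<i'$. For such an ordering, let $M_i$ consist of $a_1,\ldots,a_i$ and their out-neighbors in $r$. We set
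\begin{equation}\label{eq:DC}
D_C(r)=\Big(\prod_{a\in C}\lambda_a\Big)\sum_{\text{compatible orderings}}Z(M_1,\ldots,M_j).
\end{equation}
\end{definition}

The monomials consisting of a tournament on $C$ and a set of edges leaving $C$ form a basis of $\mathcal F_C$. Any monomial with tails in $C$ is the sum of the basis monomials obtained by completing it inside $C$, and \eqref{eq:DC} respects this sum. Hence $D_C$ defines a linear map on $\mathcal F_C$.

\begin{lemma}\label{lem:consistent}
If $C\subseteq C'$ and $|C'|\le d$, then $D_{C'}$ agrees with $D_C$ on $\mathcal F_C$.
\end{lemma}
\begin{proof}
We may assume that $C'=C+b$. Take a basis monomial of $\mathcal F_C$. If its tournament on $C$ is not transitive, both values are $0$. Otherwise it has one compatible ordering of $C$, with chain $M_1,\ldots,M_j$. Let $q$ be least such that $b\in M_q$, with $q=j+1$ if there is no such set.

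The compatible orderings of $C'$ insert $b$ after position $p$, where $0\le p<q$. With $M_0=\emptyset$, the resulting chain is
\[
M_1,\ldots,M_p,\ M_p+b,\ M_{p+1}+b,\ldots,M_{q-1}+b,\ M_q,\ldots,M_j.
\]
Let $z_p$ be its value, and let $A_p$ be the value after deleting the set $M_p+b$. By \eqref{eq:c1}, $\lambda_bz_0=A_0$. By \eqref{eq:c2}, $\lambda_bz_p=A_p-A_{p-1}$ for $p\ge1$. Therefore $\lambda_b\sum_pz_p=A_{q-1}=Z(M_1,\ldots,M_j)$.
\end{proof}

We now extend these maps to all functions. Let $\nu=\lfloor d/3\rfloor$. We call $Z$ \emph{bounded} if it is real, all weights are $1$, $2^d\le N$, and $|Z|\le N$.

\begin{lemma}\label{lem:extend}
There is a linear map $D^*$ on all functions which agrees with $D_C$ on $\mathcal F_C$ whenever $|C|\le\nu$. If $Z$ is bounded, then $|D^*(r)|\le N^{5t}$ for every monomial $r$ with $t>\nu$ tails.
\end{lemma}
\begin{proof}
Expand a function $f$ in the basis $\prod_{\{a,b\}\in H,\,a<b}x_{a,b}$, indexed by graphs $H$ on $[N]$. Fix an order on pairs. Each $H$ has a greedy matching, found by scanning its edges in order and taking each edge disjoint from those already taken. Let $f_P$ be the part of $f$ coming from graphs whose greedy matching is $P$. Then $f_P\in\mathcal F_{V(P)}$, and we define
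\[
D^*(f)=\sum_{|P|\le\nu}D_{V(P)}(f_P).
\]
Suppose $f\in\mathcal F_C$ and $|C|\le\nu$. Then $C$ covers every graph in the expansion of $f$. So $f=\sum_{|P|\le\nu}f_P$ and each $f_P$ lies in $\mathcal F_C$. Since $|C\cup V(P)|\le d$, Lemma~\ref{lem:consistent} gives $D_{V(P)}(f_P)=D_C(f_P)$. Thus $D^*(f)=D_C(f)$.

For the bound, note that $H$ has greedy matching $P$ exactly when it contains $P$ and each of its other edges meets an earlier edge of $P$. This condition constrains each pair separately. Hence, for a monomial $r$, the function $r_P$ is either $0$ or, up to sign, a monomial made of $P$ and some edges of $r$ incident to $V(P)$.

At most $2\nu t$ of these edges have their tail outside $V(P)$. Replacing each such $x_{b,a}$ by $1-x_{a,b}$ gives at most $2^{2\nu t}\le N^t$ monomials with tails in $V(P)$. By \eqref{eq:DC}, each has value at most $(2\nu)!\,N\le N^{2\nu+1}$ in magnitude. There are at most $N^{2\nu}$ choices of $P$, so $|D^*(r)|\le N^{4\nu+t+1}\le N^{5t}$.
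\end{proof}

\subsection{Restriction to a small instance}
From now on, $N=\lfloor n^{1/20}\rfloor$.

\begin{definition}[random restriction]
Choose a uniformly random linear order on $[n]$, and let $U$ be its first $N$ elements. The restriction $\rho$ orients every pair not contained in $U$ from the earlier element to the later one. We identify $U$ with $[N]$.
\end{definition}

Under $\rho$, each weakening becomes either $0$ or a weakening for $\ORD_N$.

\begin{lemma}\label{lem:restrict}
For every monomial $r$ and every $1\le t\le N$, the probability that $r|_\rho$ is nonzero and has at least $t$ tails is at most $(N/\sqrt n)^t$.
\end{lemma}
\begin{proof}
Let $r'$ consist of the edges of $r$ whose head has in-degree less than $N$ in $r$. If $r|_\rho\ne0$, then all in-neighbors of a vertex of $U$ lie in $U$, so every edge of $r|_\rho$ belongs to $r'$. If $r'$ has at most $\sqrt n$ tails, the claim follows by a union bound over sets of $t$ tails.

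Otherwise, choose one edge of $r'$ out of each tail. Each vertex meets at most $N$ chosen edges, so they contain a matching of size at least $\sqrt n/(2N)$. Condition on the unordered pair of positions occupied by each matching edge. The random order then orients these edges independently and uniformly, and at most $N/2$ of them lie inside $U$. So $r|_\rho\ne0$ with probability at most $2^{N/2-\sqrt n/(2N)}\le n^{-N}$.
\end{proof}

\begin{corollary}\label{cor:lift}
Let $Z$ be a chain solution of depth $d$ on $[N]$, and let $\nu=\lfloor d/3\rfloor$.
\begin{enumerate}
\item If $Z$ vanishes on chains ending in $[N]$, then Nullstellensatz proofs of $\ORD_n$ over the field of $Z$ have size at least $n^{\nu/5}$.
\item If $Z$ is bounded and $|Z|\le\varepsilon$ on chains ending in $[N]$, then Nullstellensatz proofs of $\ORD_n$ have total coefficient size at least $1/(n^{-\nu/5}+\nu!\,\varepsilon)$. If also $Z\ge0$, this bound holds for resolution-like proofs.
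\end{enumerate}
\end{corollary}
\begin{proof}
We have $D^*(1)=1$. Let $W$ be a weakening for $\ORD_N$ with at most $\nu$ tails. If $W$ contains a transitivity axiom, it has no compatible ordering, so $D^*(W)=0$. If $W$ contains a non-minimality axiom, every chain in \eqref{eq:DC} ends in $[N]$.

For the first part, consider a proof of size less than $n^{\nu/5}$. By Lemma~\ref{lem:restrict}, some $\rho$ leaves no nonzero term with more than $\nu$ tails. Applying $D^*$ to the restricted proof gives $1=0$.

For the second part, let $D(f)=\E_\rho D^*(f|_\rho)$. For any monomial $r$, the restrictions which leave more than $\nu$ tails contribute at most
\[
\sum_{t>\nu}N^{5t}(N/\sqrt n)^t\le\sum_{t>\nu}n^{-t/5}\le n^{-\nu/5}
\]
to $|D(r)|$. The other restrictions contribute at most $\nu!\,\varepsilon$ in magnitude when $r$ is a weakening. If $Z\ge0$, their contribution is nonnegative for every $r$. We now rescale $D$ and apply Proposition~\ref{prop:dual}.
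\end{proof}

\subsection{Constructing a chain solution}
Equation \eqref{eq:c2} says that the value of a chain with two adjacent sets is a divided difference of values of shorter chains. We impose this rule for all nearby sets, halving the meaning of ``nearby'' each time the length grows. Since we will use this idea twice, we state it abstractly.

Consider a partial order with least element $0$. Let $\lambda$ map it to a field, with $\lambda(0)=0$ and $\lambda(A)\ne\lambda(B)$ for $A<B$. Let $\delta\ge0$ be a distance with $\delta(A,C)=\delta(A,B)+\delta(B,C)$ for $A<B<C$. For a chain $\mathbf A=(A_1,\ldots,A_j)$ of nonzero elements, put $A_0=0$ and call $\delta(A_i,A_{i+1})$ its $i$th \emph{gap}. Write $\mathbf A^{i}$ for the chain with $A_i$ deleted, and let
\[
R_0(\mathbf A)=\frac{Z(\mathbf A^1)}{\lambda(A_1)},\qquad
R_i(\mathbf A)=\frac{Z(\mathbf A^{i+1})-Z(\mathbf A^{i})}{\lambda(A_{i+1})-\lambda(A_i)}\quad(1\le i<j).
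\]
We say that $Z$ is \emph{$w$-correct at length $j$} if $Z(\mathbf A)=R_i(\mathbf A)$ whenever $\mathbf A$ has length $j$ and its $i$th gap is at most $w$.

\begin{lemma}\label{lem:agree}
Suppose $Z$ is $2w$-correct at length $j-1$. If $\mathbf A$ has length $j$ and its gaps $i<i'$ are both at most $w$, then $R_i(\mathbf A)=R_{i'}(\mathbf A)$.
\end{lemma}
\begin{proof}
If $i'\ge i+2$, expand each term of $R_i$ using gap $i'$, and each term of $R_{i'}$ using gap $i$. The two results are identical.

Suppose $i'=i+1$. Then $\delta(A_i,A_{i+2})\le2w$, so we may expand using any two of $A_i,A_{i+1},A_{i+2}$. If $i=0$, both sides equal $Z(A_3,\ldots,A_j)/(\lambda(A_1)\lambda(A_2))$. If $i\ge1$, consider the three chains which keep just one of $A_i,A_{i+1},A_{i+2}$. Both sides equal the second divided difference of their values at the nodes $\lambda(A_i),\lambda(A_{i+1}),\lambda(A_{i+2})$.
\end{proof}

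\begin{lemma}\label{lem:nschain}
Suppose $2^d<N$ and $\lambda(M)\ne0$ for all nonempty $M$. There is a chain solution of depth $d$ which vanishes on chains ending in $[N]$. Over the reals with unit weights, it is bounded.
\end{lemma}
\begin{proof}
Use the subsets of $[N]$ with $\delta(A,B)=|B\setminus A|$, and let $w_j=2^{d-j}$. Give the empty chain value $1$. For a chain $\mathbf A$ of length $j\ge1$, set $Z(\mathbf A)=R_i(\mathbf A)$ if some gap $i$ is at most $w_j$, and set $Z(\mathbf A)=0$ otherwise. By Lemma~\ref{lem:agree} and induction, this is well defined and $w_j$-correct. Since $w_j\ge1$, equations \eqref{eq:c1} and \eqref{eq:c2} hold.

We claim that $Z(\mathbf A)=0$ whenever $N-|A_j|\le w_j$. For $j=1$, this holds because $|A_1|\ge N-w_1>w_1$. For $j\ge2$, suppose $Z(\mathbf A)$ is defined by $R_i$. Each chain appearing in $R_i$ ends in a set missing at most $2w_j=w_{j-1}$ elements, so it has value $0$ by induction.

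Finally, with unit weights all denominators are positive integers, so $|Z(\mathbf A)|\le2^j\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ns}]
The upper bounds follow from Lemma~\ref{lem:nsupper}. For the lower bounds, apply Lemma~\ref{lem:nschain} and Corollary~\ref{cor:lift} with $d=\lfloor\log(N-1)\rfloor=\Omega(\log n)$. For total coefficient size, use unit weights. For size over a field $\mathbb F$, let the $\lambda_a$ be independent indeterminates, and note that a proof over $\mathbb F$ is also a proof over $\mathbb F(\lambda_1,\ldots,\lambda_N)$.
\end{proof}

\section{Lower bound for resolution-like proofs}
By Corollary~\ref{cor:lift}, it suffices to prove the following.

\begin{lemma}\label{lem:sachain}
Let $d=\lfloor\frac1{100}\log\ln N\rfloor$. There is a chain solution of depth $d-1$ with unit weights such that $0\le Z\le1$, and $Z\le N^{-d/8}$ on chains ending in $[N]$.
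\end{lemma}

Our solution depends only on the sizes $m_i=|M_i|$. Away from small gaps, it has the form $e^{-\varphi}/\prod_im_i$, where $\varphi$ is a function of the numbers $\ln m_i$. We think of these numbers as pebbles on a line.

The divided difference rule forces $\varphi$ to be essentially unchanged when a pebble is added just above another one. Nonnegativity forces $Z$ to decrease in each $m_i$, which limits how fast $\varphi$ can grow when a pebble moves down. We take $\varphi$ to be a smoothed cost function for these two moves.

\subsection{A pebble game}
\begin{definition}[pebble game]
There are sites $0,1,2,\ldots$ and at most $d$ pebbles, several of which may share a site. A \emph{free move} adds or removes a pebble on site $i$, provided that $i\le1$ or another pebble lies on site $i-1$ or $i$. A \emph{slide} moves a pebble from a site $i\ge1$ to site $i-1$.
\end{definition}

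Without slides, this is the reversible pebble game on a path. We use the standard fact that in that game, starting with no pebbles, site $2^d$ cannot be reached with at most $d$ positive sites occupied at a time \cite{LTV}.

\begin{lemma}\label{lem:pebble}
Starting with no pebbles, reaching site $2^k$ with at most $d$ pebbles on positive sites takes at least $2^k(k-2d-2)/4$ slides.
\end{lemma}
\begin{proof}
Call this bound $g(k,d)$. We use induction on $k$, for all $d$ at once. We may assume that $k>2d+2$ and $d\ge1$. Stop the play when it first reaches site $2^k$. Divide the sites $1,\ldots,2^k$ into a lower and an upper half, and charge each slide to the half in which it starts.

By the time site $2^{k-1}$ is first occupied, the lower half has been charged at least $g(k-1,d)$ slides. Let $\tau$ be the last time at which the upper half is empty. Site $2^{k-1}$ is occupied at time $\tau$. From then on, the moves in the upper half form a play of the game which reaches its last site. There are two cases.

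Suppose the lower half is never empty after time $\tau$. Then the play in the upper half uses at most $d-1$ pebbles. The total number of slides is at least $g(k-1,d)+g(k-1,d-1)=g(k,d)$.

Otherwise, consider the moves from time $\tau$ until the lower half is empty. In the path $0,1,\ldots,2^{k-1}$, contract every edge along which a slide occurs during this period. Call a contracted site occupied if one of its members is, and regard the one containing $0$ as always occupied. Run these moves backwards until the last contracted site is occupied. This is a play of the reversible game, so fewer than $2^d$ edges remain after contraction. Hence the lower half is charged at least $2^{k-1}-2^d\ge2^{k-2}$ further slides. The total is at least $2g(k-1,d)+2^{k-2}=g(k,d)$.
\end{proof}

\subsection{A smooth potential}
We fix the parameters
\[
X=\ln N,\quad L=2^{3d+2},\quad h=X/L,\quad \sigma=h/4^d,\quad w_j=4^{d-j}\sigma,\quad K=dX/8.
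\]
Our choice of $d$ gives $\sigma\ge X^{0.9}$.

For a configuration of pebbles, let $c$ be the minimum number of slides needed to reach it from the empty configuration, capped at $dL/4$. By Lemma~\ref{lem:pebble}, $c=dL/4$ whenever some pebble is on a site $L$ or higher. For $u\in[0,\infty)^j$ with $j\le d$, let
\[
\Phi(u)=\frac h2\,\E_\theta\,c\Big(\Big\lfloor\frac{u_1+\theta}h\Big\rfloor,\ldots,\Big\lfloor\frac{u_j+\theta}h\Big\rfloor\Big),
\]
where $\theta$ is uniform in $[0,h)$. Put $u_0=0$. The rules of the game give three properties.
\begin{itemize}
\item We have $0\le\Phi\le K$, and $\Phi(u)=K$ if some $u_i\ge X$.
\item If $0\le u_{i+1}-u_i\le h$, then deleting $u_{i+1}$ does not change $\Phi$.
\item Decreasing one coordinate by $t$ increases $\Phi$ by at most $t/2$, since its pebble moves down $t/h$ sites in expectation.
\end{itemize}

Let $s=\sigma/(2d+2)$, and let $\xi\in[0,\sigma/2]$ be a sum of $d+1$ independent variables, each uniform in $[0,s]$. Define
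\[
\varphi(u)=\E\,\Phi(u_1+\xi_1,\ldots,u_j+\xi_j),
\]
where the $\xi_i$ are independent copies of $\xi$. Then $\varphi$ is $C^d$, and
\begin{equation}\label{eq:phi}
\partial_i\varphi\ge-\tfrac12,\qquad |\partial^\alpha\varphi|\le K(2/s)^{|\alpha|}\quad(|\alpha|\le d).
\end{equation}
The second bound holds because each derivative can be absorbed by one uniform variable as a difference quotient. Note that $K\le X^{1.05}$ and $2/s\le X^{-0.85}$. Also, deleting $u_{i+1}$ does not change $\varphi$ if $\sigma/2\le u_{i+1}-u_i\le2w_1+\sigma/2$.

\subsection{Constructing a nonnegative chain solution}
We work with real chains $\mathbf m=(m_1,\ldots,m_j)$, where $1\le m_1<\cdots<m_j$ and $j\le d$. Let $u_i=\ln m_i$. We use the notation of Lemma~\ref{lem:agree} with $\lambda(m)=m$ and gaps $g_i=u_{i+1}-u_i$, where $u_0=0$. Let
\[
Y(\mathbf m)=\exp\Big(-\sum_iu_i-\varphi(u)\Big),\qquad
\chi(\mathbf m)=1-\prod_{i=0}^{j-1}\Pr[w_j+\xi\le g_i].
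\]
The cutoff $\chi$ is $C^d$. It equals $1$ if some gap is at most $w_j$, and it equals $0$ if all gaps are at least $w_j+\sigma/2$.

Give the empty chain value $1$, and for $j=1,\ldots,d$ define
\[
Z=\chi R+(1-\chi)Y,
\]
where $R=R_i$ for any $i$ with $g_i\le2w_j$. If there is no such $i$, then $\chi=0$ and we set $Z=Y$. By induction, $Z$ is $4w_j$-correct at length $j-1$, so $R$ is well defined by Lemma~\ref{lem:agree}. Thus $Z$ is $C^d$ and $w_j$-correct at length $j$.

We first show that $Z$ is very close to $Y$ when all gaps are large. At a fixed point $u$, write $\|f\|=\sum_{|\alpha|\le d}|\partial_u^\alpha f(u)|/\alpha!$. This seminorm is submultiplicative, and $\|e^f\|\le e^{f(u)}(1+\|f-f(u)\|)^d$.

\begin{lemma}\label{lem:close}
Write $Z=Y(1+E)$. At every chain whose gaps are all at least $\sigma$, we have $\|E\|\le e^{-\sigma/3}$.
\end{lemma}
\begin{proof}
Let $\eta=X^de^{-\sigma/2}$. We show by induction that $\|E\|\le24^j\eta$ at length $j$, which is at most $e^{-\sigma/3}$. If all gaps exceed $2w_j$, then $E=0$ near $\mathbf m$. So suppose $g_i\le2w_j$. Near $\mathbf m$, we have $Y(\mathbf m)=Y(\mathbf m^{i+1})/m_{i+1}$ by the deletion property of $\varphi$.

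If $i=0$, this gives $R/Y=1+E(\mathbf m^1)$. If $i\ge1$, it gives
\[
\frac RY=\frac{1+E(\mathbf m^{i+1})-q\,(1+E(\mathbf m^{i}))}{1-e^{-g_i}},\qquad q=\frac{Y(\mathbf m^{i})}{Y(\mathbf m^{i+1})}.
\]
The chains $\mathbf m^i$ and $\mathbf m^{i+1}$ differ in one coordinate, so \eqref{eq:phi} gives $q\le e^{-g_i/2}$. It also gives $\|\ln q-\ln q(u)\|\le2+8dK/s\le X-1$. Hence $\|q\|\le\eta$, and similarly $\|e^{-g_i}\|\le\eta$.

The shorter chains also have all gaps at least $\sigma$. So in both cases $\|R/Y-1\|\le2\cdot24^{j-1}\eta+6\eta$. Each factor in the product defining $\chi$ has norm at most $e^{4/s}$, so $\|\chi\|\le3$. The claim follows from $E=\chi\cdot(R/Y-1)$.
\end{proof}

\begin{lemma}\label{lem:signs}
At length $j$, we have $(-1)^{|\alpha|}\partial_{\mathbf m}^\alpha Z\ge0$ for all $|\alpha|\le d-j$.
\end{lemma}
\begin{proof}
We use induction on $j$. Suppose first that $g_i<w_j$, so that $Z=R_i$ nearby. If $i=0$, then $Z(\mathbf m)=Z(\mathbf m^1)/m_1$, and the claim follows by induction. If $i\ge1$, then
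\[
Z(\mathbf m)=\int_0^1(-\partial_iZ)\big(m_1,\ldots,m_{i-1},\,\theta m_i+(1-\theta)m_{i+1},\,m_{i+2},\ldots,m_j\big)\,d\theta,
\]
and we differentiate under the integral and use induction.

Otherwise all gaps are at least $\sigma$. Write $Z=e^{-\psi}$, where $\psi=\sum_iu_i+\varphi-\ln(1+E)$. By \eqref{eq:phi} and Lemma~\ref{lem:close},
\[
\partial_{u_i}\psi\ge\tfrac13,\qquad|\partial_u^\beta\psi|\le(100d)^{-|\beta|}\quad(2\le|\beta|\le d).
\]
The operator $(-1)^{|\alpha|}\mathbf m^\alpha\partial_{\mathbf m}^\alpha$ is a product of $|\alpha|$ factors of the form $k-\partial_{u_i}$ with $k\ge0$. Applying it to $e^{-\psi}$ gives $e^{-\psi}$ times a sum over set partitions of these factors. A singleton block contributes $k+\partial_{u_i}\psi\ge\frac13$. A block of size $b\ge2$ contributes a derivative of $\psi$ of order $b$, up to sign.

The partition into singletons gives a positive term. Relative to this term, the other partitions have total magnitude at most
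\[
\exp\Big(\sum_{b\ge2}\binom db\Big(\frac3{100d}\Big)^b\Big)-1<1.
\]
So the sum is positive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sachain}]
Give a chain of sets the value $Z(|M_1|,\ldots,|M_j|)$. The gaps involved in \eqref{eq:c1} and \eqref{eq:c2} are at most $\ln2\le w_j$, so both equations hold. By Lemma~\ref{lem:signs}, $Z\ge0$, and for $j\le d-1$,
\[
Z(m_1,m_2,\ldots,m_j)\le Z(1,m_2,\ldots,m_j)=Z(m_2,\ldots,m_j).
\]
Iterating gives $Z\le1$. It also shows that a chain ending in $N$ has value at most $Z(N)=Y(N)=e^{-X-K}\le N^{-d/8}$.
\end{proof}

Applying Corollary~\ref{cor:lift} to this solution, with $\nu=\Theta(\log\log n)$ and $\varepsilon=N^{-d/8}$, proves the lower bound in Theorem~\ref{thm:sa}.

\section{Upper bound for resolution-like proofs}
Let $D$ be a linear map with $|D(W)|\le1$ for all weakenings and $D(r)\ge-1$ for all monomials. By Proposition~\ref{prop:dual}, it suffices to show that $D(1)\le n^{O(\log\log n)}$.

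The idea is to show that if $D(1)$ is large, then $D$ is large on monomials naming the sources of larger and larger sets. Remembering a source costs a factor of up to $n$. Forgetting one is cheap if we remember the source of a set of similar size. There are $O(\log n)$ scales to cross, and a binary schedule crosses them while remembering $O(\log\log n)$ sources.

\begin{definition}[$z$ and $y$]
Let $S=(m_1,\ldots,m_j)$ be an increasing sequence in $[n]$. Choose uniformly at random a chain $M_1\subsetneq\cdots\subsetneq M_j\subseteq[n]$ with $|M_i|=m_i$, and elements $a_i\in M_i\setminus M_{i-1}$. Let
\[
z(S)=\E\,D\Big(\prod_i\prod_{b\in M_i\setminus\{a_i\}}x_{a_i,b}\Big),\qquad y(S)=z(S)\prod_im_i.
\]
\end{definition}

\begin{lemma}\label{lem:z}
The following hold whenever all arguments are increasing sequences.
\begin{enumerate}
\item $z(S)\ge-1$, $z(S,n)\le1$, $z(1,S)=z(S)$, and $z(1)=D(1)$.
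\item $|z(S,m,S')-z(S,m+1,S')-z(S,m,m+1,S')|\le n$.
\item If $S\le S'$ entrywise, then $z(S')\le z(S)+O(n^3)$.
\item $z(S,m,m')\le z(S,m-1,m'+1)+O(n^3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is immediate. For part 2, let $M$ be the set of size $m$ and let $a$ be its source. Choose a random $b\notin M$ from the next set, other than that set's source, or from $[n]$ if there is no next set. Split on the edge between $a$ and $b$. If $a$ beats $b$, then $a$ is the source of $M+b$. If $b$ beats $a$, then either $b$ is the source of $M+b$, or there is a first $c\in M$ which beats $b$. The last case gives fewer than $n$ weakenings. By symmetry, the resulting chains are uniformly distributed.

By parts 1 and 2, increasing one entry by $1$ increases $z$ by at most $n+1$. This gives part 3. For part 4, parts 2 and 3 give, up to errors $O(n^3)$,
\begin{align*}
z(S,m-1,m'+1)-z(S,m,m'+1)&=z(S,m-1,m,m'+1)\\
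&\ge z(S,m,m',m'+1)\\
&=z(S,m,m')-z(S,m,m'+1).\qedhere
\end{align*}
\end{proof}

Let $\ell$ be least such that $(5/4)^{2^\ell}>n$, so $2^\ell\le9\ln n$. Let $B=4\ln n$ and $Q=n^{\ell+10}$. Below, $S$ has length at most $\ell$, and $\max S=0$ if $S$ is empty.

\begin{lemma}\label{lem:steps}\
\begin{enumerate}
\item Suppose $t\ge\ln n$, $\max S<0.7t$, and $y(S,t)\ge Q$. Then $y(S,t-\lfloor t/4\rfloor,t'')\ge y(S,t)/B$ for some $t''$ with $5t/4\le t''\le n$.
\item Suppose $s\ge\frac12\ln n$, $s'=s-\lceil s/\ln n\rceil>\max S$, and $y(S,s,t,t'')\ge Q$. Then $y(S,s',t'')\ge\frac{s}{2t\ln n}\,y(S,s,t,t'')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, let $v=\lfloor t/4\rfloor$. By Lemma~\ref{lem:z},
\[
z(S,t)\le\sum_{m=t}^{n-1}z(S,m,m+1)+O(n^2).
\]
In each term, use part 4 of that lemma to move the last two entries apart, either $v$ times or until the last entry is $n$. Terms which stop early are at most $O(n^4)$. In the other terms, use part 3 to lower the entry $m-v$ to $t-v$. This gives
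\[
z(S,t)\le\sum_{t''=t+v+1}^{n}z(S,t-v,t'')+O(n^5).
\]
Hence $y(S,t)\le\frac43\sum_{t''}y(S,t-v,t'')/t''+Q/2$. The claim follows since $\sum_{t''}1/t''\le\ln n$.

For the second part, let $v=s-s'$. For $1\le i\le v$, we have $z(S,s,t,t'')\le z(S,s-i,s-i+1,t'')+O(n^3)$. By part 2 of Lemma~\ref{lem:z}, the sum over $i$ telescopes, so
\[
v\,z(S,s,t,t'')\le z(S,s',t'')+O(n^4).
\]
Thus $y(S,s',t'')\ge\frac{vs'}{st}\,y(S,s,t,t'')-O(n^{\ell+6})$. The claim follows since $v\ge s/\ln n$ and $s'\ge0.9s$.
\end{proof}

\begin{lemma}\label{lem:schedule}
Let $B_k=B^{2^{k+1}-1}$. Suppose $|S|+k\le\ell$, $t\ge\ln n$, $\max S<0.7t$, and $y(S,t)\ge B_k(n/t)^kQ$. Then there are $t',t''$ such that
\[
\tfrac34\big(1-\tfrac3{\ln n}\big)^kt\le t'\le0.8t,\qquad(5/4)^{2^k}t\le t''\le n,\qquad y(S,t',t'')\ge\frac{(t/t'')^k}{B_k}\,y(S,t).
\]
\end{lemma}
\begin{proof}
The case $k=0$ is the first part of Lemma~\ref{lem:steps}. Note that the bounds on $t'$ imply $t'\ge0.74t$ for all $k\le\ell$.

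To go from $k$ to $k+1$, apply the statement for $k$ to $(S,t)$ and obtain $(S,s,t_1)$. Then $s\le0.8t<0.7t_1$. Since $B_{k+1}=B\cdot B_k^2$, we also have $y(S,s,t_1)\ge B_k(n/t_1)^kQ$. So we can apply the statement again and obtain $(S,s,t_2,t'')$, where $t''\ge(5/4)^{2^{k+1}}t$ and
\[
y(S,s,t_2,t'')\ge\frac{(t/t'')^k}{B_k^2}\,y(S,t)\ge Q.
\]
Now remove $t_2$ using the second part of Lemma~\ref{lem:steps}. This replaces $s$ by some $t'\ge(1-3/\ln n)s$. It loses a factor of at most $2t_2\ln n/s\le Bt''/t$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sa}]
The lower bound was proved in the previous section. For the upper bound, let $t=\lceil\ln n\rceil$. The conclusion of Lemma~\ref{lem:schedule} is impossible for $k=\ell$, since it requires $t''>n$. Taking $S$ to be empty, we get
\[
y(t)<B_\ell\,n^\ell Q=n^{O(\log\log n)}.
\]
By Lemma~\ref{lem:z}, $z(m,m+1)\le z(1,m+1)+O(n^3)=z(m+1)+O(n^3)$, and so $z(m)\le2z(m+1)+O(n^3)$. Therefore $D(1)=z(1)\le2^t\,(z(t)+O(n^3))\le n^{O(\log\log n)}$.
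\end{proof}

\section{Open Problems}
Our bounds leave the following questions about the ordering principle.
\begin{enumerate}
\item What are the constants in the exponents? For Nullstellensatz, our upper bound is $n^{\log n+O(1)}$, while our lower bound is $n^{(1/300-o(1))\log n}$.
\item Both upper bounds use the fact that any two elements are comparable. What is the complexity of the corresponding principle for partial orders?
\end{enumerate}
There are also questions about the method and the measure.
\begin{enumerate}
\item Lemmas~\ref{lem:extend} and~\ref{lem:restrict} reduce a lower bound for all monomials to a lower bound for monomials with few tails. For which other first-order principles is such a reduction tight?
\item For resolution-like proofs, total coefficient size can be superpolynomially larger than size. Is there a natural formula whose Nullstellensatz total coefficient size is superpolynomially smaller than its Nullstellensatz size?
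\end{enumerate}

\begin{thebibliography}{dRMNR21}
\bibitem[AH19]{AH} A. Atserias and T. Hakoniemi. Size-degree trade-offs for sums-of-squares and Positivstellensatz proofs. CCC, 2019.
\bibitem[ALN16]{ALN} A. Atserias, M. Lauria, and J. Nordstr\"om. Narrow proofs may be maximally long. \emph{ACM Transactions on Computational Logic}, 2016.
\bibitem[Ben89]{Ben} C. H. Bennett. Time/space trade-offs for reversible computation. \emph{SIAM Journal on Computing}, 1989.
\bibitem[BG01]{BG} M. L. Bonet and N. Galesi. Optimality of size-width tradeoffs for resolution. \emph{Computational Complexity}, 2001.
\bibitem[BP98]{BP} S. Buss and T. Pitassi. Good degree bounds on Nullstellensatz refutations of the induction principle. \emph{Journal of Computer and System Sciences}, 1998.
\bibitem[DMR09]{DMR} S. Dantchev, B. Martin, and M. Rhodes. Tight rank lower bounds for the Sherali--Adams proof system. \emph{Theoretical Computer Science}, 2009.
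\bibitem[dRMNR21]{dRMNR} S. F. de Rezende, O. Meir, J. Nordstr\"om, and R. Robere. Nullstellensatz size-degree trade-offs from reversible pebbling. \emph{Computational Complexity}, 2021.
\bibitem[dRPR24]{dRPR} S. F. de Rezende, A. Potechin, and K. Risse. Clique is hard on average for Sherali--Adams with bounded coefficients. arXiv:2404.16722, 2024.
\bibitem[GL10]{GL} N. Galesi and M. Lauria. Optimality of size-degree tradeoffs for polynomial calculus. \emph{ACM Transactions on Computational Logic}, 2010.
\bibitem[GHJ+22]{GHJ} M. G\"o\"os, A. Hollender, S. Jain, G. Maystre, W. Pires, R. Robere, and R. Tao. Separations in proof complexity and TFNP. FOCS, 2022. arXiv:2205.02168.
\bibitem[Gri92]{Gri} A. Griewank. Achieving logarithmic growth of temporal and spatial complexity in reverse automatic differentiation. \emph{Optimization Methods and Software}, 1992.
\bibitem[IPS99]{IPS} R. Impagliazzo, P. Pudl\'ak, and J. Sgall. Lower bounds for the polynomial calculus and the Gr\"obner basis algorithm. \emph{Computational Complexity}, 1999.
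\bibitem[LTV98]{LTV} M. Li, J. Tromp, and P. Vit\'anyi. Reversible simulation of irreversible computation. \emph{Physica D}, 1998.
\bibitem[Pot20]{Pot} A. Potechin. Sum of squares bounds for the ordering principle. CCC, 2020. arXiv:1812.01163.
\bibitem[PZ22]{PZ} A. Potechin and A. Zhang. Bounds on the total coefficient size of Nullstellensatz proofs of the pigeonhole principle and the ordering principle. arXiv:2205.03577, 2022.
\bibitem[St\aa96]{Sta} G. St\aa lmarck. Short resolution proofs for a sequence of tricky formulas. \emph{Acta Informatica}, 1996.
\end{thebibliography}
\end{document}
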